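# Invariant topological complexity of free actions without the covering homotopy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubawski and Marzantowicz proved that $TC^G(X)=TC(X/G)$ when a compact Lie group $G$ acts freely on $X$. The known proofs quote a covering homotopy theorem. We give a short self-contained proof, consisting of one application of Tietze's theorem and one explicit formula. It uses no slices, local trivializations or partitions of unity. We also give a short proof of their Whitehead description of $TC^G$ for finite groups. Their conjectured extension of that description to compact Lie groups is then deduced from a theorem of Ageev and Repovš.

## 1. Introduction

Throughout, $G$ is a compact Lie group, $X$ is a metrizable $G$-space, and $I=[0,1]$. We write $B=X/G$, and $[x]\in B$ for the orbit of $x$. The orbit map is open and closed, and $B$ is metrizable. The group $G\times G$ acts on $X\times X$ and preserves the closed set
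$$\daleth(X)=\{(x,y): [x]=[y]\}.$$

A *motion planner* on $U\subseteq B\times B$ is a continuous map $U\times I\to B$, $(u,t)\mapsto\gamma_u(t)$, with $u=(\gamma_u(0),\gamma_u(1))$. Farber's topological complexity $TC(B)$ is the least number of open sets with motion planners that cover $B\times B$ [F].

Call a $(G\times G)$-invariant open subset of $X\times X$ *compressible* if its inclusion is $(G\times G)$-homotopic to a map into $\daleth(X)$. The invariant topological complexity $TC^G(X)$ is the least number of compressible sets that cover $X\times X$ [LM, Definition 3.6]. Either number may be infinite.

The main theorem of Lubawski and Marzantowicz [LM, Theorem 3.10] is the following. They assume in addition that $X$ is a compact $G$-ANR.

**Theorem 1.** *If $G$ acts freely on $X$, then $TC^G(X)=TC(X/G)$.*

### Previous proofs

In [LM] the theorem is deduced in a few lines from Palais's covering homotopy theorem [B, II.7.3], which carries all of the difficulty. The same deduction applies to actions with a single orbit type; see the survey [Gr].

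Ángel, Colman, Grant and Oprea [ACGO] proved the more general Morita invariance of $TC^G$ for metrizable spaces. They use local triviality, numerability and homotopy invariance of equivariant principal bundles.

For Theorem 1 alone, the shortest complete route that I know in the literature has three steps.

1. Prove Gleason's theorem [Gl] that $X\to B$ is locally trivial.
2. Pull the bundle back along a homotopy, and glue trivializations to make it trivial over strips $V\times I$.
3. Take a partition of unity for the sets $V$, order them, and compose the resulting local bundle maps to obtain a lift (see [H, Chapter 4, §9]).

### What is new

The contribution to Theorem 1 is the proof. Gleason extends a matrix-valued function from a single orbit, which gives local data that must then be patched. We instead extend the function $(gy,y)\mapsto g$ from the whole of $\daleth(X)$. This costs no more than step 1, and its output is already global. Steps 2 and 3 are then replaced by the single formula (2) below.

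Besides elementary point-set topology, the proof uses only Tietze's theorem, Haar measure, and the following two textbook facts.

- $G$ is isomorphic to a closed subgroup, and hence a compact smooth submanifold, of some $O(k)$.
- For a compact smooth submanifold of Euclidean space, there is $\eta>0$ such that each point at distance less than $\eta$ from it has a unique nearest point on it. This nearest point varies continuously.

The individual devices are classical. Extending and then averaging is due to Gleason [Gl]. The operation in Lemma 3 is a *slicing function* in the sense of Hurewicz and Steenrod [HS], to whom lifting in small steps is also due. On a given smooth principal bundle, equivariant slicing functions are known as discrete connections [LMW, FZ].

Section 2 contains the entire proof of Theorem 1. Section 3 extends it to a single orbit type.

Section 4 is independent of both and treats the other principal result of [LM]. The *Whitehead version* of $TC^G(X)$ is the least $n$ with the following property: the diagonal map $X\times X\to(X\times X)^n$ is $(G\times G)$-homotopic to a map into the set of $n$-tuples having some entry in $\daleth(X)$.

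**Theorem 2.** *If $X$ is a $G$-ANR, then $\daleth(X)$ is a $(G\times G)$-ANR and $TC^G(X)$ equals its Whitehead version.*

For finite $G$ and compact $X$ this is [LM, Theorems 2.7 and 3.15]. It is proved there by analysing all fixed point sets of $\daleth(X)$ and applying Jaworowski's criterion. We replace that argument by an explicit retraction.

For general $G$, the equality is conjectured in [LM], and the underlying cofibration question is recorded as open in [Gr]. We deduce this case from a theorem of Ageev and Repovš [AR], which is used nowhere else in the paper.

## 2. Proof of Theorem 1

We first construct a rule that moves a point $x$ into any nearby orbit $b$.

**Lemma 3.** *Suppose that $G$ acts freely on $X$. There are an open neighbourhood $N$ of the diagonal in $B\times B$ and a continuous map $(x,b)\mapsto x*b\in X$, defined whenever $([x],b)\in N$, such that*
$$[x*b]=b,\qquad x*[x]=x,\qquad (gx)*b=g(x*b).\tag{1}$$

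*Proof.* Regard $G\subseteq O(k)$ as a submanifold of the Euclidean space $M$ of real $k\times k$ matrices. Let $\rho\colon T\to G$ be the nearest-point map on a small open $\eta$-neighbourhood $T$ of $G$. For $g,h\in G$, the map $A\mapsto gAh^{-1}$ is an isometry of $M$ that preserves $G$. It therefore preserves $T$ and commutes with $\rho$.

Since the action is free, $(gy,y)\mapsto g$ is a well-defined map $\daleth(X)\to G$. It is continuous, because its graph is closed and $G$ is compact. Extend it by Tietze's theorem to $f\colon X\times X\to M$, and average with normalized Haar measure:
$$F(x,y)=\int_G\int_G g^{-1}f(gx,hy)\,h\;dg\,dh .$$
Then $F$ is continuous, $F(x,x)=1$, and $F(gx,hy)=gF(x,y)h^{-1}$.

Hence $F^{-1}(T)$ is an invariant open set containing the diagonal of $X\times X$. It is the preimage of an open neighbourhood $N$ of the diagonal of $B\times B$. For $([x],[y])\in N$ put
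$$x*[y]=\rho(F(x,y))\,y .$$
The right side is unchanged when $y$ is replaced by $hy$. Since $X\times X\to X\times B$ is open, it defines a continuous function of $(x,[y])$. The identities (1) follow at once. ∎

*Proof of Theorem 1.* The invariant open subsets of $X\times X$ are exactly the preimages $\widetilde U$ of the open sets $U\subseteq B\times B$. So it suffices to show that $\widetilde U$ is compressible if and only if $U$ has a motion planner.

A compression of $\widetilde U$ descends to a homotopy $(\alpha_t,\beta_t)\colon U\to B\times B$ that starts at the inclusion and has $\alpha_1=\beta_1$. Following $\alpha$ and then the reverse of $\beta$ gives a motion planner.

Conversely, let $\gamma$ be a motion planner on $U$, and let $d$ be a metric on $U$. Define a step length by
$$\varepsilon(u)=\tfrac12\inf\Big(\{1\}\cup\big\{\,d(u,v)+|s-t| \;:\; v\in U,\ s,t\in I,\ (\gamma_v(s),\gamma_v(t))\notin N\,\big\}\Big).$$
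This function is Lipschitz. It is positive, because the triples $(v,s,t)$ occurring here form a closed subset of $U\times I\times I$ that misses the compact set $\{(u,t,t):t\in I\}$. Taking $v=u$ shows that
$$(\gamma_u(s),\gamma_u(t))\in N\quad\text{whenever } |s-t|\le\varepsilon(u).$$

For $(x,y)\in\widetilde U$ and $t\in I$, put $u=([x],[y])$ and $t_j=\min\{t,\,j\varepsilon(u)\}$. Evaluating from left to right, define
$$\Phi_t(x,y)=x*\gamma_u(t_1)*\gamma_u(t_2)*\gamma_u(t_3)*\cdots .\tag{2}$$

After $j$ steps the point lies in the orbit $\gamma_u(t_j)$. Since $|t_{j+1}-t_j|\le\varepsilon(u)$, the next step is defined. On the open set where $m\,\varepsilon(u)>1$ we have $t_j=t$ for all $j\ge m$, so by (1) the steps after the $m$-th do nothing. Thus (2) is locally a fixed finite composite of continuous maps, and $\Phi$ is continuous.

The point $u$ depends only on the orbits of $x$ and $y$, so (1) gives
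$$\Phi_0(x,y)=x,\qquad [\Phi_1(x,y)]=[y],\qquad \Phi_t(gx,hy)=g\,\Phi_t(x,y).$$
Therefore $(x,y,t)\mapsto(\Phi_t(x,y),\,y)$ compresses $\widetilde U$ into $\daleth(X)$. ∎

## 3. A single orbit type

**Corollary 4.** *If all isotropy groups of $X$ are conjugate, then $TC^G(X)=TC(X/G)$.*

*Proof.* Freeness was used only in Lemma 3, so it suffices to construct the operation $*$.

Let $H$ be an isotropy group and $N_G(H)$ its normalizer. A conjugate of $H$ that contains $H$ equals $H$, since the two have the same dimension and the same number of components. So every point of the closed set $X^H$ has isotropy group exactly $H$. It follows that $L=N_G(H)/H$ acts freely on $X^H$, and that $y,gy\in X^H$ implies $g\in N_G(H)$. The closed surjection $X^H\to B$ therefore identifies $X^H/L$ with $B$.

Apply Lemma 3 to the $L$-space $X^H$, and put
$$(gy)*b=g(y*b)\qquad(g\in G,\ y\in X^H).$$
This is well defined by $L$-equivariance, and it satisfies (1). It is continuous because the map $G\times X^H\times B\to X\times B$, $(g,y,b)\mapsto(gy,b)$, is a closed surjection, $G$ being compact. ∎

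## 4. Proof of Theorem 2

We use the standard equivalence between equivariant ANRs and neighbourhood extensors [M]. It says that a metrizable $G$-space is a $G$-ANR exactly when every $G$-map into it, defined on a closed invariant subset of a metrizable $G$-space, extends equivariantly to a neighbourhood. This property passes to invariant open subsets and to equivariant retracts.

Put $K=G\times G$. Adjoining the flip $\sigma(x,y)=(y,x)$ gives an action of $W=K\rtimes\mathbb Z/2$ on $X\times X$. For $g\in G$, the group $W$ contains the involution
$$\sigma_g(x,y)=(gy,\,g^{-1}x),$$
whose fixed point set is $\{(x,y):x=gy\}$. So $\daleth(X)$ is the union of the fixed point sets of the $\sigma_g$. Conjugation by $(a,b)\in K$ sends $\sigma_g$ to $\sigma_{agb^{-1}}$.

### 4.1. The ANR property for finite groups

**Lemma 5.** *If a finite group $G$ acts by linear isometries on a normed space $E$, then there is a $K$-retraction $r\colon E\times E\to\daleth(E)$.*

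*Proof.* Give $E\times E$ the maximum norm, so that $W$ acts by linear isometries. For $v\in E\times E$ put $\delta(v)=\min_g\|\sigma_gv-v\|$. For $1\le s\le 2$, let $\Gamma_s(v)\le W$ be the subgroup generated by those $\sigma_g$ with $\|\sigma_gv-v\|\le s\,\delta(v)$. Define
$$r(v)=\int_1^2\frac1{|\Gamma_s(v)|}\sum_{w\in\Gamma_s(v)}wv\;ds .$$
The integrand is a step function of $s$. The map $r$ is $K$-equivariant, because $K$ permutes the $\sigma_g$ by conjugation. An involution $\sigma_g$ that attains the minimum $\delta(v)$ lies in every $\Gamma_s(v)$, so it fixes $r(v)$. Hence $r(v)\in\daleth(E)$.

Each element of $\Gamma_s(v)$ is a product of at most $|W|$ generators. Each generator is an isometry that moves $v$ by at most $2\delta(v)$. Therefore
$$\|r(v)-v\|\le 2|W|\,\delta(v).$$
So $r$ is the identity on $\daleth(E)=\delta^{-1}(0)$ and is continuous at each point of this set.

Now suppose $\delta(v)>0$. For all but finitely many $s$, none of the numbers $\|\sigma_gv-v\|$ equals $s\,\delta(v)$. For each such $s$, the group $\Gamma_s$ is constant near $v$. Dominated convergence gives the continuity of $r$ at $v$. ∎

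Let $G$ be finite and $X$ a $G$-ANR. Every metrizable space has a closed embedding in a normed space [AE]; let $j\colon X\to E_0$ be one. Let $E$ be the product of $|G|$ copies of $E_0$, with the maximum norm and with $G$ permuting the factors. Then $x\mapsto(j(g^{-1}x))_{g\in G}$ is a closed equivariant embedding of $X$ in $E$. Choose a $G$-retraction $p\colon O\to X$ from an invariant open set $O\subseteq E$.

The space $E\times E$ is a $K$-ANR: extend a map by Dugundji's theorem [D] and average over $K$. Now $p\times p$ retracts the open set $O\times O$ onto $X\times X$, and $(p\times p)\circ r$ retracts the open set $r^{-1}(O\times O)$ onto $\daleth(X)$. So both $X\times X$ and $\daleth(X)$ are $K$-ANRs.

### 4.2. The ANR property for compact Lie groups

We use the following case of [AR, Theorem 1.3].

> Let $W$ be a compact Lie group and $Y$ a $W$-ANR. Let $\mathcal C$ be a collection of closed subgroups that is closed under conjugation and under passing to larger closed subgroups. Then $\{y\in Y: W_y\in\mathcal C\}$ is a $W$-ANR.

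We first check that $X\times X$ is a $W$-ANR. Let $C$ be a closed invariant subset of a metrizable $W$-space $Z$. A $W$-map $C\to X\times X$ has the form
$$z\mapsto(\varphi(z),\varphi(\sigma z)),\qquad\text{where }\varphi((a,b)z)=a\varphi(z).$$
So $\varphi$ descends to a $G$-map on the closed subset $C/(1\times G)$ of $Z/(1\times G)$. Extend that map to a neighbourhood and pull back. This extends $\varphi$, with the same equivariance, to a $K$-invariant neighbourhood $P$ of $C$. The displayed formula then defines a $W$-extension on $P\cap\sigma P$.

If an element $(a,b)\sigma$ of $W\setminus K$ fixes $(x,y)$, then $x=ay$. Conversely, $\sigma_g$ fixes $(gy,y)$. Thus
$$\daleth(X)=\{v\in X\times X: W_v\not\subseteq K\},$$
and the quoted theorem shows that $\daleth(X)$ is a $W$-ANR.

Finally, every $W$-ANR is a $K$-ANR: replace a metrizable $K$-space $Z$ by the $W$-space $W\times_KZ$, which consists of two copies of $Z$. So again both $X\times X$ and $\daleth(X)$ are $K$-ANRs.

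### 4.3. The Whitehead description

The remaining argument is the classical one; compare [LM, Theorem 2.7]. Write $Y=X\times X$ and $A=\daleth(X)$.

First, $A$ has a compressible neighbourhood. Choose a $K$-retraction $q\colon Q\to A$ of a closed invariant neighbourhood $Q$. Consider the map to $Y$ that is the projection on $Q\times\{0\}\cup A\times I$ and is $q$ on $Q\times\{1\}$. It extends equivariantly to a neighbourhood in $Q\times I$. That neighbourhood contains $V\times I$ for some invariant open set $V\supseteq A$ of $Y$, and this $V$ is compressible.

Suppose that the diagonal map $Y\to Y^n$ is $K$-homotopic to $(\xi_1,\dots,\xi_n)$, and that at each point some $\xi_i$ takes its value in $A$. Then the sets $\xi_i^{-1}(V)$ cover $Y$. Each is compressible: first deform its inclusion to $\xi_i$, then compress $V$.

Conversely, let $U_1,\dots,U_n$ cover $Y$, with compressions $\Psi_i$. Since $Y/K$ is normal, there are continuous invariant functions $\lambda_i\colon Y\to I$ with $\operatorname{supp}\lambda_i\subseteq U_i$ and $\max_i\lambda_i=1$. Extend $(v,t)\mapsto\Psi_i(v,t\lambda_i(v))$ by the stationary homotopy outside $U_i$. These $n$ homotopies deform the diagonal map to a map that has some coordinate in $A$ at every point. This proves Theorem 2. ∎

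**Remark.** A closed inclusion of $K$-ANRs is a $K$-cofibration, and compact $G$-CW complexes are $G$-ANRs. With these two standard facts, Theorem 2 also answers [LM, Open problem 3.17] affirmatively: $\daleth(X)\subseteq X\times X$ is a closed $(G\times G)$-cofibration for every compact Lie group $G$ and every compact $G$-CW complex $X$.
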